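\documentclass[letterpaper]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\newcommand{\ul}{u^{\mathrm{lin}}}

\allowdisplaybreaks

\begin{document}

\title{A short proof of dispersive decay for the energy-critical nonlinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kowalski's $L^p$ decay estimate for the quintic wave equation on $\R^3$, using Kirchhoff's formula and Gronwall's inequality. The same argument yields decay in $L^\infty$ with no Besov hypothesis on the data.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

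\noindent We study real-valued solutions on $\R\times\R^3$ of the {\em energy-critical nonlinear wave equation}
\begin{equation}\label{NLW}\tag{NLW}
\begin{cases}
\partial_t^2u-\Delta u\pm u^5=0,\\
(u,\partial_tu)|_{t=0}=(u_0,u_1)\in\dot H^1\times L^2,
\end{cases}
\end{equation}
which is defocusing for the upper sign and focusing for the lower sign.

Free waves in three dimensions obey the classical dispersive estimate \cite{Brenner,GV,Strichartz}
\begin{equation}\label{intro/linear}
\|e^{\pm it|\nabla|}f\|_{L^p}\lesssim_p |t|^{-(1-\frac2p)}\big\||\nabla|^{2-\frac4p}f\big\|_{L^{p'}},\qquad 2\le p<\infty,\quad t\neq0.
\end{equation}
Early nonlinear estimates of this kind, such as those in \cite{LS,MS}, were proved for quite regular data. For Schr\"odinger equations, the regularity was lowered in \cite{FSZ,GHS} and brought down to the scaling-critical level in \cite{FKVZ,K-NLS} by means of Lorentz spaces; see \cite{JL,QS} for recent extensions. For \eqref{NLW}, pointwise decay under stronger hypotheses was studied by Looi \cite{Looi}, and the analogue of \eqref{intro/linear} in the energy space is due to Kowalski \cite{K}. Our purpose is to give a simpler proof of Kowalski's theorem.

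We first fix the class of solutions. Write
\[
S(t)=\tfrac{\sin(t|\nabla|)}{|\nabla|}\qtq{and}\ul(t)=\cos(t|\nabla|)u_0+S(t)u_1.
\]
A global solution is a function $u\in L^5_{t,\mathrm{loc}}L^{10}_x$ with $(u,\partial_tu)\in C(\R;\dot H^1\times L^2)$ that satisfies
\begin{equation}\label{intro/duhamel}
u(t)=\ul(t)\mp\int_0^tS(t-s)u^5(s)\,ds.
\end{equation}
Such a solution conserves the energy
\[
E=E(u_0,u_1)=\int_{\R^3}\tfrac12|\nabla u_0|^2+\tfrac12|u_1|^2\pm\tfrac16|u_0|^6\,dx.
\]
The only nonlinear result we quote is the following, which is also the starting point of \cite{K}. See \cite{BG,BS,Grillakis,SS,Struwe,Tao} for the defocusing case and \cite{KM}, as well as \cite{DM}, for the focusing case.

\begin{theorem}\label{well-posedness}
Let $(u_0,u_1)\in\dot H^1\times L^2$. For the focusing equation, assume also that
\[
E(u_0,u_1)<E(W,0)\qtq{and}\|\nabla u_0\|_{L^2}<\|\nabla W\|_{L^2},\qtq{where}W(x)=\big(1+\tfrac13|x|^2\big)^{-\frac12}.
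\]
Then \eqref{NLW} has a unique global solution $u$, and
\begin{equation}\label{intro/bound}
\sup_{t\in\R}\|(u,\partial_tu)(t)\|_{\dot H^1\times L^2}^2\le3E,\qquad\|u\|_{L^8_{t,x}(\R\times\R^3)}\le C(E),
\end{equation}
with $C(E)$ a nondecreasing function of $E$.
\end{theorem}

The main result is \cite[Theorem 1.2]{K}.

\begin{theorem}\label{theorem}
Let $2<p<\infty$, let $u$ be as in Theorem \ref{well-posedness}, and suppose that
\[
D_p:=\big\||\nabla|^{2-\frac4p}u_0\big\|_{L^{p'}}+\big\||\nabla|^{1-\frac4p}u_1\big\|_{L^{p'}}<\infty.
\]
Then for every $t\ne0$,
\[
\|u(t)\|_{L^p}\le C(E,p)\,|t|^{-(1-\frac2p)}D_p.
\]
\end{theorem}

The constant depends on the solution only through \eqref{intro/bound}. In \cite{K} it is written as a function of $R=\|(u_0,u_1)\|_{\dot H^1\times L^2}$. In the defocusing case we obtain this form because $E\lesssim R^2+R^6$. In the focusing case $\frac13R^2\le E\le\frac12R^2$, but the bound \eqref{intro/bound} degenerates as $E\uparrow E(W,0)$; see \cite{DM}. The size of the data must then be measured by $E$, both here and in \cite{K}, whose constant comes from the same bound.

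Our argument makes no distinction between finite $p$ and $p=\infty$, so it also gives the following.

\begin{theorem}\label{edge theorem}
Let $u$ be as in Theorem \ref{well-posedness}, and suppose that $D_\infty:=\|\nabla^2u_0\|_{L^1}+\|\nabla u_1\|_{L^1}<\infty$. Then for every $t\neq0$,
\[
\|u(t)\|_{L^\infty}\le C(E)\,|t|^{-1}D_\infty.
\]
\end{theorem}

This improves \cite[Theorem 1.3]{K}, where $D_\infty$ is replaced by the larger $\dot B^2_{1,1}\times\dot B^1_{1,1}$ norm, and where the data must also belong to $\dot B^1_{2,1}\times\dot B^0_{2,1}$, with a constant depending on that norm.

The proof in \cite{K}, which is the only earlier one we know, decomposes all five factors of $u^5$ in frequency. It sums the pieces using Besov-type Strichartz bounds and Schur's test, and closes a bootstrap over a partition of the time axis. The endpoint requires a second argument of this kind. We replace these steps by two inequalities at a fixed time. Throughout the paper, for $2\le p\le\infty$, we set
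\begin{equation}\label{intro/exponents}
\theta=1-\tfrac2p\in[0,1],\qquad a=\tfrac6{3-\theta}\in[2,3],\qquad G(f)=\|\nabla f\|_{L^2}\|f\|_{L^{18}}^3.
\end{equation}
The two inequalities are
\begin{equation}\label{intro/two}
\|S(t)f^5\|_{L^r}\lesssim G(f)\|f\|_{L^r}\quad(2\le r\le\infty)\qtq{and}|t|^\theta\|S(t)f^5\|_{L^p}\lesssim G(f)\|f\|_{L^a}.
\end{equation}
Now $G(u(t))$ is integrable in time, and $D_p$ controls $\ul(t)$ in $L^a$. By the first inequality and Gronwall's lemma, $u(t)$ stays bounded in $L^a$. A second application of Gronwall's lemma, using both inequalities, gives the decay. No singular time integral appears, and the nonlinearity is never localized in frequency or differentiated fractionally.

Several ingredients are borrowed. Our use of $t^\theta\le(t-s)^\theta+s^\theta$ is a version of the usual splitting of Duhamel's integral at $s=t/2$; see \cite{FKVZ,K}. Trading dispersion for Sobolev embedding near $s=t$ appears in \cite{FSZ} and in the endpoint argument of \cite{K}. The bootstrap norm of \cite{K} also contains a non-decaying, low-regularity part, whose role is played here by $L^a$. Formula \eqref{proof/kernel} below is the textbook route from Kirchhoff's formula to the free $L^\infty$ estimate. Our contribution is the pair \eqref{intro/two} and the resulting reduction to Gronwall's lemma.

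Frequency-localized refinements of both theorems are also obtained in \cite{K}. We deduce them afterwards, in Section \ref{besov}; that section is not used in the proofs of Theorems \ref{theorem} and \ref{edge theorem}.

\subsection*{Notation and Preliminaries}

We write $X\lesssim Y$ for $X\le CY$, with $C$ absolute unless indicated otherwise, and we abbreviate $\|f\|_{L^q(\R^3)}$ to $\|f\|_q$. The space $\dot H^1$ consists of those $f\in L^6$ with $\nabla f\in L^2$. By time reversal, we only consider $t>0$.

To apply Gronwall's lemma we need a quantity that is known in advance to be finite. For $f\in L^6$, $2\le r\le\infty$ and $\lambda>0$, we therefore use Peetre's $K$-functional \cite{BL},
\[
\|f\|_{r,\lambda}=\inf\big\{\|f_1\|_r+\lambda\|f_2\|_6:f=f_1+f_2\big\}.
\]
This is a continuous seminorm on $L^6$, since $\|f\|_{r,\lambda}\le\lambda\|f\|_6$. Moreover,
\begin{equation}\label{intro/fatou}
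\sup_{\lambda>0}\|f\|_{r,\lambda}=\|f\|_r\in[0,\infty].
\end{equation}
Indeed, $\le$ is clear. If the supremum is finite, then nearly optimal decompositions have $f_2\to0$ in $L^6$ as $\lambda\to\infty$. Thus $f_1\to f$ almost everywhere along a sequence, and Fatou's lemma gives $\ge$. On a first reading, one may simply take $\|\cdot\|_{r,\lambda}$ to be $\|\cdot\|_r$.

\section{Spacetime Bounds}\label{sb}

We need just one Strichartz estimate \cite{GV}: on any interval $I=[t_0,t_1]$,
\begin{equation}\label{sb/strichartz}
\|w\|_{L^3_tL^{18}_x(I)}\lesssim\|(w,\partial_tw)(t_0)\|_{\dot H^1\times L^2}+\|(\partial_t^2-\Delta)w\|_{L^1_tL^2_x(I)}.
\end{equation}
It upgrades \eqref{intro/bound} by the usual continuity argument.

\begin{proposition}\label{sb/sb}
If $u$ is as in Theorem \ref{well-posedness}, then $\|u\|_{L^3_tL^{18}_x(\R)}\le C(E)$. Consequently,
\[
M:=\int_0^\infty G(u(s))\,ds\le C(E).
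\]
\end{proposition}

\begin{proof}
Fix $t_0$ and put $Z(t)=\|u\|_{L^3_tL^{18}_x([t_0,t])}$. As $u^5\in L^1_{t,\mathrm{loc}}L^2_x$, estimate \eqref{sb/strichartz} shows that $Z$ is finite, and hence continuous, with $Z(t_0)=0$. By \eqref{sb/strichartz}, \eqref{intro/bound} and H\"older's inequality,
\[
Z(t)\lesssim E^{\frac12}+\|u\|^5_{L^5_tL^{10}_x([t_0,t])}\le E^{\frac12}+\|u\|_{L^8_{t,x}([t_0,t])}^{\frac{16}5}Z(t)^{\frac95}.
\]
Thus $Z(t)\lesssim E^{1/2}$ as long as $\|u\|_{L^8_{t,x}([t_0,t])}$ is small in terms of $E$. By \eqref{intro/bound}, $\R$ is a union of at most $C(E)$ intervals with this smallness. The bound on $M$ follows because $\|\nabla u(s)\|_2^2\le 3E$.
\end{proof}

\section{Proof of Theorem \ref{theorem}}\label{proof}

We begin with two elementary facts about $S(t)$.

\begin{lemma}\label{proof/free}
Let $t>0$. If $2\le q\le6$ and $\frac1m=\frac1q+\frac13$, then
\begin{equation}\label{proof/sobolev}
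\|S(t)F\|_q\lesssim\|F\|_m.
\end{equation}
If $F\in L^q$ for some $1\le q<\infty$ and $\nabla F\in L^m$ for some $1\le m<3$, then
\begin{equation}\label{proof/kernel}
S(t)F=K_t*\nabla F:=\sum_{j=1}^3K_t^j*\partial_jF,\qtq{where}K_t(y)=\frac{t\,y}{4\pi|y|^3}\mathbf 1_{|y|>t}.
\end{equation}
The kernel satisfies $\|K_t\|_3\lesssim1$ and $\|K_t\|_\infty\lesssim t^{-1}$.
\end{lemma}

\begin{proof}
By Plancherel and Sobolev, $S(t)$ maps $L^2$ into $\dot H^1\subset L^6$ uniformly in $t$. By duality it maps $L^{6/5}$ into $L^2$, and interpolation gives \eqref{proof/sobolev}.

For \eqref{proof/kernel}, we may mollify and so assume that $F$ is smooth and vanishes at infinity. Kirchhoff's formula and integration along rays give
\[
S(t)F(x)=\frac t{4\pi}\int_{\mathbb S^2}F(x-t\omega)\,d\omega=\frac t{4\pi}\int_{\mathbb S^2}\int_t^\infty\omega\cdot\nabla F(x-\rho\omega)\,d\rho\,d\omega.
\]
This is \eqref{proof/kernel} in polar coordinates, and the integral converges absolutely because $K_t\in L^{m'}$. The bounds on $K_t$ follow from $|K_t(y)|\le t|y|^{-2}\mathbf 1_{|y|>t}$.
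\end{proof}

Next we prove \eqref{intro/two}, with the first inequality in its truncated form. The exponents are those of \eqref{intro/exponents}.

\begin{lemma}\label{proof/key}
Let $f\in\dot H^1\cap L^{18}$, let $t,\lambda>0$, and let $2\le p,r\le\infty$. Then
\begin{align}
\|S(t)f^5\|_{r,\lambda}&\lesssim G(f)\|f\|_{r,\lambda},\label{proof/bounded}\\
t^\theta\|S(t)f^5\|_p&\lesssim G(f)\|f\|_a.\label{proof/decay}
\end{align}
\end{lemma}

\begin{proof}
Note that $f^5\in L^2$ and $\nabla(f^5)=5f^4\nabla f\in L^1$, so \eqref{proof/kernel} applies to $F=f^5$. Hence $S(t)f^5=Af=Bf$, where $A$ and $B$ are the linear operators
\[
Ah=S(t)(f^4h)\qtq{and}Bh=5K_t*(f^3h\nabla f).
\]
By \eqref{proof/sobolev} and the inequalities of H\"older, Sobolev and Young,
\begin{alignat*}{2}
\|Ah\|_q&\lesssim\|f^4\|_3\|h\|_q\le\|f\|_6\|f\|_{18}^3\|h\|_q\lesssim G(f)\|h\|_q&\qquad&\text{for }2\le q\le6,\\
\|Bh\|_q&\lesssim\|K_t\|_3\|f^3\nabla f\|_{3/2}\|h\|_q\lesssim G(f)\|h\|_q&&\text{for }3\le q\le\infty.
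\end{alignat*}
So one of the two operators has norm $O(G(f))$ on both $L^r$ and $L^6$. Applying it to each decomposition $f=f_1+f_2$ proves \eqref{proof/bounded}.

For \eqref{proof/decay}, Lemma \ref{proof/free} gives
\[
t\|S(t)f^5\|_\infty\lesssim\|f^4\nabla f\|_1\le\|\nabla f\|_2\|f\|_8^4\qtq{and}\|S(t)f^5\|_2\lesssim\|f\|_6^5\lesssim\|\nabla f\|_2\|f\|_6^4.
\]
Since $\frac1p=\frac{1-\theta}2$, H\"older's inequality yields
\[
t^\theta\|S(t)f^5\|_p\lesssim\|\nabla f\|_2\,\|f\|_8^{4\theta}\|f\|_6^{4(1-\theta)}.
\]
Finally, $6$ and $8$ lie between $a$ and $18$. Using H\"older's inequality once more,
\[
\|f\|_8^4\le\|f\|_a^{\alpha}\|f\|_{18}^{4-\alpha}\qtq{and}\|f\|_6^4\le\|f\|_a^{\beta}\|f\|_{18}^{4-\beta},\qtq{with}\alpha=\tfrac5{8-3\theta},\quad\beta=\tfrac8{8-3\theta}.
\]
As $\theta\alpha+(1-\theta)\beta=1$, we obtain $\|f\|_8^{4\theta}\|f\|_6^{4(1-\theta)}\le\|f\|_a\|f\|_{18}^3$, and \eqref{proof/decay} follows.
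\end{proof}

We can now compare $u$ with the free wave that has the same data.

\begin{proposition}\label{proof/comparison}
Let $u$ be a global solution of \eqref{NLW} with $M=\int_0^\infty G(u(s))\,ds<\infty$, and let $2\le p\le\infty$. Then
\[
\sup_{t>0}\Big[\|u(t)\|_a+t^\theta\|u(t)\|_p\Big]\le2e^{CM}\Lambda,\qtq{where}\Lambda=\sup_{t>0}\Big[\|\ul(t)\|_a+t^\theta\|\ul(t)\|_p\Big]
\]
and $C$ is an absolute constant.
\end{proposition}

\begin{proof}
Assume that $\Lambda<\infty$. Put $g(s)=G(u(s))$, and let $C_0$ be the constant in Lemma \ref{proof/key}, which applies to $f=u(s)$ for almost every $s$. The integral in \eqref{intro/duhamel} converges absolutely in $L^6$, and $u\in C_tL^6_x$. We may therefore take the seminorms $\|\cdot\|_{r,\lambda}$ under the integral, and $t\mapsto\|u(t)\|_{r,\lambda}$ is finite and continuous.

By \eqref{intro/duhamel} and \eqref{proof/bounded},
\[
\|u(t)\|_{a,\lambda}\le\Lambda+C_0\int_0^tg(s)\|u(s)\|_{a,\lambda}\,ds.
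\]
Gronwall's lemma and \eqref{intro/fatou} give
\begin{equation}\label{proof/La}
\|u(t)\|_a\le e^{C_0M}\Lambda\qquad\text{for all }t>0.
\end{equation}

Now multiply \eqref{intro/duhamel} by $t^\theta$ and use $t^\theta\le(t-s)^\theta+s^\theta$ under the integral. We estimate the term containing $(t-s)^\theta$ by \eqref{proof/decay} and \eqref{proof/La}, and the term containing $s^\theta$ by \eqref{proof/bounded}:
\begin{align*}
t^\theta\|u(t)\|_{p,\lambda}&\le\Lambda+C_0\int_0^tg(s)\|u(s)\|_a\,ds+C_0\int_0^tg(s)\,s^\theta\|u(s)\|_{p,\lambda}\,ds\\
&\le\big(1+C_0Me^{C_0M}\big)\Lambda+C_0\int_0^tg(s)\,s^\theta\|u(s)\|_{p,\lambda}\,ds.
\end{align*}
Since $1+xe^x\le e^{2x}$ for $x\ge0$, Gronwall's lemma and \eqref{intro/fatou} give $t^\theta\|u(t)\|_p\le e^{3C_0M}\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem}]
By Propositions \ref{sb/sb} and \ref{proof/comparison}, it is enough to check that $\Lambda\lesssim_pD_p$. The bound $t^\theta\|\ul(t)\|_p\lesssim_pD_p$ is \eqref{intro/linear}, applied to $u_0$ and $|\nabla|^{-1}u_1$. The Sobolev embeddings $\dot H^{2\theta,p'}\subset\dot H^{\theta/2}\subset L^a$ and Plancherel's theorem give
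\[
\|\ul(t)\|_a\lesssim\|u_0\|_{\dot H^{\theta/2}}+\big\||\nabla|^{-1}u_1\big\|_{\dot H^{\theta/2}}\lesssim_pD_p.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{edge theorem}}\label{edge}

Proposition \ref{proof/comparison} already covers $p=\infty$, where $\theta=1$ and $a=3$. Only the standard bounds on the free wave remain.

\begin{proof}[Proof of Theorem \ref{edge theorem}]
We show that $\Lambda\lesssim D_\infty$. Sobolev's inequality in $L^1$ gives $\|\nabla u_0\|_{3/2}+\|u_1\|_{3/2}\lesssim D_\infty$. Since $L^{3/2}\subset\dot H^{-1/2}$ and $\dot H^{1/2}\subset L^3$,
\[
\|\ul(t)\|_3\lesssim\|\nabla u_0\|_{\dot H^{-1/2}}+\|u_1\|_{\dot H^{-1/2}}\lesssim D_\infty.
\]
Differentiating Kirchhoff's formula in $t$ shows that $|\cos(t|\nabla|)u_0|\le t^{-1}|S(t)u_0|+S(t)w$, where $w=|\nabla u_0|$. As $|\nabla w|\le|\nabla^2u_0|$, formula \eqref{proof/kernel} yields
\[
t\|\ul(t)\|_\infty\le\|K_t\|_3\|\nabla u_0\|_{3/2}+t\|K_t\|_\infty\big(\|\nabla^2u_0\|_1+\|\nabla u_1\|_1\big)\lesssim D_\infty.
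\]
Propositions \ref{sb/sb} and \ref{proof/comparison} complete the proof.
\end{proof}

\section{Besov Refinements}\label{besov}

For completeness, we recover the estimates \cite[(3.1) and (4.1)]{K} by inserting the bounds just proved into Duhamel's formula once. In this section implicit constants may depend on the exponents.

For $N\in2^\Z$, let $f_{\le N}$ be the usual smooth projection of $f$ to frequencies $|\xi|\le2N$. Put $P_Nf=f_N=f_{\le N}-f_{\le N/2}$ and $\|f\|_{\dot B^\sigma_{q,\rho}}=\big\|N^\sigma\|f_N\|_q\big\|_{\ell^\rho_N}$. We use Bernstein's inequalities and the embedding $L^m\subset\dot B^0_{m,2}$ for $1<m\le2$; see \cite{BCD}. We also use the localized form of \eqref{intro/linear}, valid for $2\le p\le\infty$ (see \cite{BCD,GV}):
\begin{equation}\label{besov/linear}
(|t|+N^{-1})^\theta\|e^{\pm it|\nabla|}f_N\|_p\lesssim N^{2\theta}\|f_N\|_{p'}.
\end{equation}

\begin{proposition}\label{besov/main}
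Under the hypotheses of Theorem \ref{theorem},
\[
\Big\|\sup_{t>0}\,(t+N^{-1})^\theta\|u_N(t)\|_p\Big\|_{\ell^2_N}\le C(E,p)D_p.
\]
If $u$ is as in Theorem \ref{well-posedness} and the norms on the right below are finite, then
\[
\sum_N\sup_{t>0}\,(t+N^{-1})\|u_N(t)\|_\infty\le C(E)\Big(1+\|(u_0,u_1)\|_{\dot B^1_{2,1}\times\dot B^0_{2,1}}\Big)\|(u_0,u_1)\|_{\dot B^2_{1,1}\times\dot B^1_{1,1}}.
\]
\end{proposition}

The proof needs one product estimate, which we obtain from Meyer's telescoping argument \cite{Meyer}.

\begin{lemma}\label{besov/product}
Let $1\le q\le2\le r\le\infty$, and suppose that $\sigma=\frac3q-\frac3r-1\le1$. Let $\rho\in\{1,2\}$, with $\rho=2$ if $\sigma\le0$. Then for $f\in\dot H^1$,
\[
\|f^5\|_{\dot B^\sigma_{q,\rho}}\lesssim\|f\|_{\dot B^1_{2,\rho}}\|f\|_{18}^3\|f\|_r.
\]
\end{lemma}

\begin{proof}
If $\sigma\le0$, set $\frac1m=\frac13+\frac1r$. Then $1<m\le q$, so $L^m\subset\dot B^0_{m,2}\subset\dot B^\sigma_{q,2}$. It remains to note that $\|f^5\|_m\le\|f\|_6\|f\|_{18}^3\|f\|_r$.

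If $0<\sigma\le1$, set $\frac1c=\frac1q-\frac1r-\frac16=\frac16+\frac\sigma3$, so that $c\geq 2$. Write
\[
f^5=\sum_{L\in2^\Z}\big[(f_{\le L})^5-(f_{\le L/2})^5\big],
\]
with convergence in $L^{6/5}$. The term with index $L$ has frequencies at most $10L$. By the inequalities of H\"older and Bernstein, its $L^q$ norm is
\[
\lesssim\|f_L\|_c\|f\|_{18}^3\|f\|_r\lesssim L^{1-\sigma}\|f_L\|_2\|f\|_{18}^3\|f\|_r.
\]
Hence
\[
N^\sigma\|P_N(f^5)\|_q\lesssim\|f\|_{18}^3\|f\|_r\sum_{L\gtrsim N}\big(\tfrac NL\big)^\sigma L\|f_L\|_2,
\]
and Young's inequality for sequences finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{besov/main}]
Take $\rho=2$ if $p<\infty$ and $\rho=1$ if $p=\infty$. For $0\le s\le t$ we have $(t+N^{-1})^\theta\le(t-s+N^{-1})^\theta+s^\theta$. So \eqref{besov/linear} and Bernstein's inequality give
\[
(t+N^{-1})^\theta\|S(t-s)F_N\|_p\lesssim N^{2\theta-1}\|F_N\|_{p'}+s^\theta N^{\frac{3\theta}2-1}\|F_N\|_2.
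\]
We use this in \eqref{intro/duhamel} and take the supremum in $t$, followed by the $\ell^\rho_N$ norm. Minkowski's inequality and Lemma \ref{besov/product}, with $(q,r)=(p',a)$ and $(q,r)=(2,p)$, then bound the left side of either claimed estimate by a multiple of
\[
\|(u_0,u_1)\|_{\dot B^{2\theta}_{p',\rho}\times\dot B^{2\theta-1}_{p',\rho}}+\int_0^\infty\|u(s)\|_{\dot B^1_{2,\rho}}\|u(s)\|_{18}^3\Big[\|u(s)\|_a+s^\theta\|u(s)\|_p\Big]\,ds.
\]
By Sections \ref{proof} and \ref{edge}, the bracket is at most $C(E,p)D_p$. If $p<\infty$, the first term is $O(D_p)$ and $\dot B^1_{2,2}=\dot H^1$, so Proposition \ref{sb/sb} gives the first estimate.

If $p=\infty$, then $D_\infty\lesssim\|(u_0,u_1)\|_{\dot B^2_{1,1}\times\dot B^1_{1,1}}$, and it remains to bound $u(s)$ in $\dot B^1_{2,1}$. Interpolation, Sobolev embedding and Lemma \ref{besov/product} with $(q,r,\rho)=(2,18,2)$ give
\[
\|f^5\|_{\dot B^0_{2,1}}\lesssim\|f^5\|_{\dot H^{-1}}^{\frac14}\|f^5\|_{\dot H^{1/3}}^{\frac34}\lesssim\big(\|\nabla f\|_2^5\big)^{\frac14}\big(\|\nabla f\|_2\|f\|_{18}^4\big)^{\frac34}=\|\nabla f\|_2\,G(f).
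\]
Thus \eqref{intro/duhamel} and Proposition \ref{sb/sb} imply $\sup_{s>0}\|u(s)\|_{\dot B^1_{2,1}}\lesssim\|(u_0,u_1)\|_{\dot B^1_{2,1}\times\dot B^0_{2,1}}+C(E)$. This proves the second estimate.
\end{proof}

\end{document}
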